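\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Compactly Supported Light Bullets]{Compactly Supported Light Bullets for the Kerr Nonlinear Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full Maxwell system in $\R^3$ with the instantaneous Kerr law $\cD=\eps(x)\cE+\chi(x)|\cE|^2\cE$, without discarding or averaging any harmonics. We construct smooth isotropic dielectric bodies of finite size, surrounded by vacuum, which carry exact, smooth, time-periodic fields of compact spatial support. The Kerr coefficient may be focusing or defocusing, and the permittivity $\eps\ge1$ may be arbitrarily close to $1$ in every H\"older norm of exponent less than one. A single body can carry infinitely many such light bullets, with amplitudes tending to zero, as well as quasi-periodic fields with any number of frequencies. No smooth linear body confines light in this way. The proof uses an infinite sequence of trapped waves in which the radiation of each harmonic is cancelled by the cubic mixing of waves of much higher frequency.
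\end{abstract}
\maketitle

\section{Introduction}

Let $\eps,\chi\in C^\infty(\R^3)$ with $\eps>0$. The subject of this paper is the Maxwell system
\begin{equation}\label{max}
\begin{gathered}
\partial_t\cB=-\nabla\times\cE,\qquad \partial_t\cD=\nabla\times\cB,\qquad \nabla\cdot\cD=\nabla\cdot\cB=0,\\
\cD=\eps(x)\cE+\chi(x)|\cE|^2\cE
\end{gathered}
\end{equation}
on $\R^3\times\R$, in units in which vacuum is given by $\eps=1$, $\chi=0$. By a (standing) \emph{light bullet} we mean a real, smooth solution $(\cE,\cB)\neq0$ which has some period $T$ in time, has time mean zero, and belongs to $L^2(\R^3\times(0,T))$.

Bartsch, Dohnal, Plum and Reichel \cite[Section~1.3]{BDPR} ask whether \eqref{max} has spatially localized solutions. They leave this question open and instead delete the third harmonic from the material law, which leads to the curl-curl problem
\begin{equation}\label{cc}
\nabla\times\nabla\times U-\omega^2\eps(x)U=3\omega^2\chi(x)|U|^2U .
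\end{equation}
Their ground states require a permittivity that is negative somewhere, or an unbounded Kerr coefficient. We answer the original question affirmatively, for smooth media with $\eps\ge1$ which are vacuum outside a bounded set.

\subsection{Analytic aspects of the light bullet problem}

There is by now a large literature on \eqref{cc} and its variants, see the survey \cite{MS}. Much less is known when all harmonics are kept. For semilinear wave equations, localized periodic solutions were found by Blank, Chirilus-Bruckner, Lescarret, Schneider \cite{BCLS} in one-dimensional periodic media, and by Plum, Reichel \cite{PR} for a curl-curl wave equation in the class of gradient fields. Mandel, Scheider \cite{MaS} obtained weakly localized ones in higher dimensions. For the quasilinear problem, Kohler, Reichel \cite{KR} treated one space dimension with a Dirac measure as Kerr coefficient. The closest result to ours is due to Ohrem, Reichel \cite{OR1}, who constructed exact weak solutions of \eqref{max} in slab and cylindrical waveguides with a defocusing core. These are wave trains, periodic along the guide, so their total energy is infinite. The solutions of \cite{OR2,O} for retarded material laws are of the same kind. We know of no earlier time-periodic solution of \eqref{max} in a dielectric which is non-static and has finite energy in $\R^3$.

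For a finite body in vacuum there are three obstacles.
\begin{itemize}
\item Every harmonic lies in the continuous spectrum. Linear bodies of finite size have no bound states there, cf.\ \cite{Hsu}, and nonlinear coupling to the continuum usually destroys periodic solutions \cite{Si,SW}.
\item A light bullet must vanish identically outside a ball. It is therefore a counterexample to unique continuation, for an equation whose coefficients are smooth and independent of time.
\item The system is quasilinear and hyperbolic, so the periodic problem suffers from small divisors and from a loss of derivatives.
\end{itemize}

Several ideas from other work enter our construction. Like \cite{ABDF,BDPR} we use azimuthal fields
\begin{equation}\label{azi}
\cE(x,t)=\frac{u(r,x_3,t)}{r}\begin{pmatrix}-x_2\\x_1\\0\end{pmatrix},\qquad r^2=x_1^2+x_2^2 .
\end{equation}
Rotating waves, which lead to equations of mixed type, were studied for scalar problems in \cite{KW}, and the design of a refractive index by a conformal map goes back to \cite{Le}. Placing the nonlinearity where the reduced equation is elliptic is an idea of \cite{OR1}. Waves of increasing frequency in accumulating layers are the classical source of counterexamples to unique continuation, see Colombini, Jannelli, Spagnolo \cite{CJS} and Alinhac, Baouendi \cite{AB}. There the errors are absorbed by a potential depending on all variables, which is not available in \eqref{max}. M\'etivier \cite{Me} showed that Holmgren's theorem fails for certain nonlinear systems. Finally, cancelling a low frequency error by a product of high frequency waves is the basic step of convex integration \cite{DS}, and is also used in \cite{CP}.

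\subsection{Main results}

We first record what a light bullet in a finite body must look like. This follows from standard arguments and serves as a point of comparison.

\begin{theorem}[Necessary conditions]\label{T1}
Assume $\eps=1$ and $\chi=0$ for $|x|\ge R$, and let $(\cE,\cB)$ be a light bullet. Then:
\begin{itemize}
\item[(i)] $\cE=\cB=0$ for $|x|\ge R$;
\item[(ii)] $\chi\not\equiv0$;
\item[(iii)] if $2\eps+x\cdot\nabla\eps\ge\gamma>0$, then $\|\chi+x\cdot\nabla\chi\|_\infty\|\cE\|_\infty^2\ge2\gamma$.
\end{itemize}
\end{theorem}

Our main result is that such fields exist. The case of a body in vacuum is $\eps_b\equiv1$.

\begin{theorem}[Compactly supported light bullets]\label{T2}
Let $\eps_b\in C^\infty(\R^3)$ be positive, let $\cO\subset\R^3$ be open and nonempty, and let $\alpha\in(0,1)$, $\delta>0$, $\varsigma\in\{1,-1\}$. There are $\eps\in\eps_b+C_0^\infty(\cO)$ and $\chi\in C_0^\infty(\cO)$ with
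\[
\eps\ge\eps_b,\qquad \varsigma\chi\ge0,\qquad \|\eps-\eps_b\|_{C^{0,\alpha}}+\|\chi\|_{C^{0,\alpha}}\le\delta,
\]
such that \eqref{max} has a light bullet which vanishes, at all times, outside a fixed compact subset of $\cO$. After a translation its electric field has the form \eqref{azi}.
\end{theorem}

\begin{theorem}[Infinitely many small light bullets]\label{T3}
The medium in Theorem~\ref{T2} can be chosen so that it carries light bullets $(\cE_n,\cB_n)$, $n\in\N$, with periods $2\pi/\Omega_n$ and the following properties:
\begin{itemize}
\item[(i)] they are supported in pairwise disjoint compact subsets of $\cO$;
\item[(ii)] $\|(\cE_n,\cB_n)\|_{C^n(\R^4)}\le2^{-n}$;
\item[(iii)] the numbers $\Omega_n$ are rationally independent.
\end{itemize}
For every $S\subset\N$ and all $t_n\in\R$ the sum $\sum_{n\in S}(\cE_n,\cB_n)(x,t+t_n)$ is a smooth solution of \eqref{max}.
\end{theorem}

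Thus in one fixed smooth medium there are arbitrarily small $C_0^\infty$ data whose solutions exist globally and never emit any energy. For $\eps_b\equiv1$, bounded $\cO$ and small $\delta$, Theorem~\ref{T1}(iii) shows that Theorem~\ref{T3} is false with $\alpha=1$.

\subsection{Physical context of the result}

The bullets live in thin toroidal shells. There the refractive index is roughly inversely proportional to the distance from the central circle of the torus, so that light rays can circulate in the meridional planes. The shell is divided into infinitely many cells, which accumulate at its two faces. Each cell has two shallow wells, trapping waves of frequencies $K\Omega$ and $(2K+m)\Omega$, and a nonlinear layer between them. We call these waves \emph{pumps}. Their four-wave mixing produces a source at the low frequency $m\Omega$, which we adjust so that the total emission at this frequency vanishes. The pumps themselves leak, and they generate further harmonics. These emissions are weakened by tunnelling and are cancelled by later cells, whose pumps have far higher frequency and far smaller amplitude. Every harmonic is eventually dealt with.

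The media are isotropic, lossless and non-magnetic. For $\eps_b\equiv1$ they are cylindrically symmetric, and repeating the body along the axis gives an $x_3$-periodic medium of the type considered in \cite{BDPR}, now with refractive index at least one. The scaling $(\cE,\cB,\chi)\mapsto(\lambda\cE,\lambda\cB,\lambda^{-2}\chi)$ produces bullets of any energy.

The media are, however, finely tuned, and $\chi$ vanishes between the nonlinear layers. We make no claim about stability, about persistence under perturbations of the medium, or about bodies with a constant Kerr coefficient.

\subsection{Structure of the paper}

In Section~\ref{S:red} we prove Theorem~\ref{T1} and reduce Theorems~\ref{T2} and~\ref{T3} to a statement about a scalar equation of mixed type, Theorem~\ref{T4}. Section~\ref{S:lin} describes the layered medium and the linear equations for the harmonics. In Section~\ref{S:nl} we prove Theorem~\ref{T4} by a fixed point argument. The small divisors are treated in the Appendix.

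\section{Scalar formulation of \eqref{max}}\label{S:red}

For a periodic function of mean zero, $\partial_t^{-1}$ denotes its primitive of mean zero.

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Let $E_k$, $k\neq0$, be the temporal Fourier coefficients of $\cE$ and $\omega=2\pi/T$. For $|x|>R$ they are square integrable and solve $\Delta E_k+k^2\omega^2E_k=0$. By Rellich's theorem \cite{Re} they vanish there. Hence so do $\cE$ and $\cB=-\nabla\times\partial_t^{-1}\cE$. This formula also shows that $\cE\not\equiv0$.

(ii) If $\chi\equiv0$, then $\nabla\cdot E_k=-E_k\cdot\nabla\log\eps$, and therefore $|\Delta E_k|\le C_k(|E_k|+|\nabla E_k|)$ in $\R^3$. By (i) and unique continuation \cite{Ar} all $E_k$ vanish, a contradiction.

(iii) Let $L=\frac12\eps|\cE|^2+\frac14\chi|\cE|^4$. From \eqref{max} we obtain the momentum balance
\[
\partial_t(\cD\times\cB)_i=\nabla\cdot(\cE_i\cD+\cB_i\cB)-\partial_i\bigl(L+\tfrac12|\cB|^2\bigr)+\tfrac12\partial_i\eps\,|\cE|^2+\tfrac14\partial_i\chi\,|\cE|^4 .
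\]
With $\cA=-\partial_t^{-1}\cE$ and integrals over $\R^3\times(0,T)$ we also have $\iint|\cB|^2=\iint\cA\cdot\partial_t\cD=\iint\cE\cdot\cD$. Multiplying the balance by $x_i$, summing and integrating, we find
\[
\iint(2\eps+x\cdot\nabla\eps)|\cE|^2+\tfrac12(\chi+x\cdot\nabla\chi)|\cE|^4\,dx\,dt=0,
\]
which implies the claim.
\end{proof}

Let $\T=\R/2\pi\Z$. For $R>0$ we introduce toroidal coordinates $(\eta,\vartheta)\in(0,\infty)\times\T$ by
\[
r=h\sinh\eta,\qquad x_3=h\sin\vartheta,\qquad h=\frac{R}{\cosh\eta-\cos\vartheta}.
\]
They are conformal: $|\nabla\eta|=|\nabla\vartheta|=1/h$ and $\partial_r^2+\partial_{x_3}^2=h^{-2}(\partial_\eta^2+\partial_\vartheta^2)$. The level sets of $\eta$ are tori, which shrink to the circle $r=R$, $x_3=0$ as $\eta\to\infty$. Given $\eta_0>0$, let
\[
g''=\frac{3}{4\sinh^2\eta}\,g,\quad g(\eta_0)=1,\quad g'(\eta_0)=0,\qquad s(\eta)=\int_{\eta_0}^\eta g^{-2}.
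\]
By convexity $g\ge1$. We look for waves which rotate in the angle $\vartheta$.

\begin{lemma}\label{L:red}
Let $Y\subset(0,\infty)$ be an open interval, $\Omega>0$, and let $a,c$ be smooth on $s(Y)$. Suppose that $0\ne w\in C_0^\infty(s(Y)\times\T)$ is real, has mean zero in $\phi\in\T$ for each $s$, and solves
\begin{equation}\label{red}
\partial_s^2w+\partial_\phi^2\bigl(a(s)w-c(s)w^3\bigr)=0 .
\end{equation}
Suppose that in the shell $\{\eta\in Y\}$
\begin{equation}\label{coef}
\eps=\frac{1-g^{-4}a}{\Omega^2h^2},\qquad \chi=\frac{r\,c}{\Omega^2h^2g^6}.
\end{equation}
Then \eqref{azi} with $u=r^{-1/2}g(\eta)\,w(s(\eta),\vartheta-\Omega t)$ and $\cB=-\nabla\times\partial_t^{-1}\cE$, both extended by zero, define a light bullet of period $2\pi/\Omega$.
\end{lemma}

\begin{proof}
The fields $\cE$ and $\cD$ have the form \eqref{azi} and are thus divergence free. With $U=r^{1/2}u$, the equation $\nabla\times\nabla\times\cE+\partial_t^2\cD=0$ becomes
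\[
\partial_t^2\bigl(\eps U+r^{-1}\chi U^3\bigr)=\Bigl(\partial_r^2+\partial_{x_3}^2-\frac{3}{4r^2}\Bigr)U=h^{-2}\Bigl(\partial_\eta^2+\partial_\vartheta^2-\frac{3}{4\sinh^2\eta}\Bigr)U .
\]
Since $(\partial_\eta^2-\frac34\sinh^{-2}\eta)(gw)=g^{-3}\partial_s^2w$, this is \eqref{red}. Faraday's law and $\nabla\cdot\cB=0$ hold by the definition of $\cB$. Finally, $\partial_t\cD-\nabla\times\cB$ is independent of $t$ and has time mean zero, so it vanishes.
\end{proof}

Equation \eqref{red} is elliptic where $a>3cw^2$ and hyperbolic where $a<3cw^2$. Sections~\ref{S:lin} and~\ref{S:nl} are devoted to the following result.

\begin{theorem}[Scalar equation]\label{T4}
Let $\delta>0$, $N\in\N$ and $\varsigma\in\{1,-1\}$. There are real functions $a,c\in C_0^\infty(-\delta,\delta)$ with $\varsigma c\ge0$ and a real solution $0\ne w\in C_0^\infty((-\delta,\delta)\times\T)$ of \eqref{red} with mean zero in $\phi$, such that the $C^N$-norms of $a$, $c$ and $w$ are at most $\delta$.
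\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T3}]
We may assume $\{|x|\le4R\}\subset\cO$. Let $\bar\eps$ be the maximum of $\eps_b$ on this ball. For large $M=\cosh\eta_0$ put
\[
\Omega=\frac{M-2}{R\sqrt{\bar\eps}},\qquad \eps_*=\frac1{\Omega^2h^2}=\bar\eps\Bigl(\frac{\cosh\eta-\cos\vartheta}{M-2}\Bigr)^2,\qquad \eps_*^0(\vartheta)=\eps_*(\eta_0,\vartheta).
\]
Then $0<\eps_*^0-\bar\eps\le C/M$ and $|\partial_\vartheta\eps_*^0|\le C/M$. The shell $|\eta-\eta_0|\le2$ lies in $\{|x|<2R\}$, and there $1/h\le CM/R$. Take $\zeta\in C_0^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$, and set
\[
\eps_1=\eps_b+\zeta\Bigl(\frac{|x|}{2R}\Bigr)(\bar\eps-\eps_b)+\zeta(\eta-\eta_0)(\eps_*^0-\bar\eps)+\zeta\Bigl(\frac{\eta-\eta_0}{\kappa}\Bigr)(\eps_*-\eps_*^0).
\]
The three added terms have size $O(R)$, $O(1/M)$, $O(\kappa)$, and their gradients have size $O(1)$, $O(1/R)$, $O(M/R)$. The $\alpha$-H\"older seminorm of a function $f$ is at most $2\|f\|_\infty^{1-\alpha}\|\nabla f\|_\infty^\alpha$. Choosing first $R$, then $1/M$, then $\kappa$ small, we obtain $\eps_1\ge\eps_b$, $\|\eps_1-\eps_b\|_{C^{0,\alpha}}\le\delta/2$, and $\eps_1=\eps_*>\eps_b$ for $|\eta-\eta_0|\le\kappa$.

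Choose $\zeta_n\in C_0^\infty(\eta_0,\eta_0+\kappa)$ with disjoint supports and with $\zeta_n=1$ on an open interval $Y_n$. Let $(a_n,c_n,w_n)$ be given by Theorem~\ref{T4} and translated into $s(Y_n)$. Define
\[
\eps=\eps_1+\sum_n\zeta_n(\eta)\Bigl(\frac{1-g^{-4}a_n}{\Omega_n^2h^2}-\eps_*\Bigr),\qquad \chi=\sum_n\frac{r\,c_n}{\Omega_n^2h^2g^6}.
\]
Let $\delta'\in(0,1)$. We take the $\Omega_n$ rationally independent and so close to $\Omega$, and the $C^{n+1}$-norms of $a_n,c_n,w_n$ so small, that the $n$-th terms of both series and the fields $(\cE_n,\cB_n)$ built from $w_n$ have $C^n$-norm at most $2^{-n}\delta'$. For small $\delta'$ the functions $\eps,\chi$ have the properties listed in Theorem~\ref{T2}. They satisfy \eqref{coef} on each shell $\{\eta\in Y_n\}$, so Lemma~\ref{L:red} applies. The sums in Theorem~\ref{T3} converge with all derivatives, and they are solutions because the supports are disjoint.
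\end{proof}

\section{The linear operators in the layered medium}\label{S:lin}

We look for $w=\sum_{k\ge1}2W_k(s)\cos k\phi$. Writing $(\cdot)_k$ for the coefficient of $e^{ik\phi}$, equation \eqref{red} becomes
\begin{equation}\label{modes}
-W_k''+k^2aW_k=k^2c\,(w^3)_k,\qquad k\ge1 .
\end{equation}
The wells are modelled on the P\"oschl--Teller equation
\begin{equation}\label{PT}
u''=\lambda^2V(y)u,\qquad V(y)=1-4\sech^2y .
\end{equation}
Note that $V\ge-3$, and $V\ge\frac12$ for $|y|\ge2$. For $\lambda=\frac13$ it has the solutions
\begin{equation}\label{pp}
p=\sech^{1/3}y,\qquad \tilde p=p\int_0^yp^{-2},\qquad\text{with}\quad p\tilde p\to\tfrac32,\quad p\tilde p'\to\tfrac12\quad(y\to\infty).
\end{equation}
The constant $4$ is chosen so that no other rational $\lambda>0$ admits a solution decaying at both ends. We need the following quantitative form of this fact, which is proved in the Appendix.

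\begin{lemma}\label{L:well}
There is $C>0$ such that for $k,K\in\N$, $\lambda=k/(3K)$, $\ell\ge C\log(2K)$ and every real solution $u$ of \eqref{PT}:
\begin{itemize}
\item[(i)] if $k\neq K$ and $(uu')(-\ell)\ge0$, then $(uu')(\ell)\ge0$ and $|u(\ell)|\ge|u(-\ell)|$;
\item[(ii)] $\max_{|y|\le\ell}|u|\le e^{C\ell}k^4\max_{\ell\le|y|\le\ell+1}|u|$.
\end{itemize}
\end{lemma}

From now on $J$ is a large even integer and the indices $i,j$ run over the integers greater than $J$. All statements are made for sufficiently large $J$. Constants $C$, and those implicit in $\asymp$, do not depend on $J$, on the indices, or on the parameters $\sigma,\tau$ below. Put
\[
m_j=\Bigl\lceil\frac{j-J}2\Bigr\rceil,\qquad \ell_j=\log^3j,\qquad A_j=\exp(-\log^8j).
\]
Thus $m_j=k$ exactly for $j=J+2k-1$ and $j=J+2k$. Choose integers $K_j\in[e^{\log^2j},2e^{\log^2j}]$ such that the \emph{pump frequencies}
\[
K_{j,1}=K_j,\qquad K_{j,2}=2K_j+m_j
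\]
are all distinct. This can be done inductively, since at most $4j$ values are excluded at step $j$. Let $b_j=j^8/K_j^2$. Then $b_{j+1}\asymp b_j$, and $b_j$ decays faster than any power of $j$.

The \emph{cells} $Z_j=[-\frac1j,-\frac1{j+1}]$ cover $[s_0,0)$, where $s_0=-\frac1{J+1}$. On $Z_j$ let $z$ be $j^4$ times the signed distance from the midpoint. Its range contains $|z|\le j^2/3$. We single out the following parts of $Z_j$:
\begin{itemize}
\item the \emph{nonlinear layer} $I_j=\{|z|\le1\}$;
\item two \emph{wells} $\{|y|<\ell_j\}$, where $y=j^4(s-\xi_{j,\nu})$, $\nu=1,2$, and the centres $\xi_{j,\nu}$ are the points $z=(-1)^\nu(2\ell_j+2)$;
\item two \emph{margins} $\{\pm z\ge4\ell_j+2\}$, each of $z$-length at least $j^2/4$.
\end{itemize}
Let $\Sigma$ be the complement of all wells in $[s_0,0)$.

Fix $0\neq\beta\in C_0^\infty(-1,1)$ with $0\le\beta\le1$. The medium depends on parameters
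\begin{equation}\label{par}
\sigma_{j,\nu}\in[-\tfrac12,\tfrac12],\qquad \tau_j\in[0,1],\qquad \tau_{j-1}=1-\tau_j\ \text{ for even }j .
\end{equation}
We define
\begin{align}
c&=\varsigma\,\tau_j\,j^{-3}b_j\,\beta(z)&&\text{on }Z_j,\label{defc}\\
a&=\frac{j^8}{9K_{j,\nu}^2}V(y)\bigl(1+\sigma_{j,\nu}\beta(y-\ell_j-2)\bigr)&&\text{for }|y|\le2\ell_j.\label{defa}
\end{align}
Gluing \eqref{defa} and the constants $b_j$ with cut-off functions of unit width in $z$, we extend $a$ smoothly to $[s_0,0)$, independently of $\sigma$, so that $a$ is constant near $s_0$ and
\begin{equation}\label{propa}
a\asymp b_j\ \text{ on }\Sigma\cap Z_j,\qquad |a^{(n)}|+|c^{(n)}|\le C_nj^{4n}b_j\ \text{ on }Z_j\quad(n\ge0).
\end{equation}
Hence $a$ and $c$ are smooth on $[s_0,0]$ and vanish to infinite order at $0$. Moreover
\begin{equation}\label{low}
k^2(|a|+|c|)\le1\quad\text{on }[-1/j,0]\quad\text{if }k\le j .
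\end{equation}
For $|y|\le\ell_j+1$ the equation $\psi''=k^2a\psi$ is exactly \eqref{PT} with $\lambda=k/(3K_{j,\nu})$, and Lemma~\ref{L:well} applies with $\ell=\ell_j$. With a suitable constant $C_0$ we introduce the damping factors
\[
d_j(k)=1\quad\text{if }k\le K_j/2,\qquad d_j(k)=\exp\Bigl(-\frac{j^2k}{C_0K_j}\Bigr)\quad\text{if }k>K_j/2 .
\]

\begin{lemma}\label{L:mon}
Let $s'<s''$ belong to $\Sigma$, and assume that $[s',s'']$ contains no well with pump frequency $k$. Let $\psi''=k^2a\psi$ on $[s',s'']$ and $(\psi\psi')(s')\ge0$. Then $(\psi\psi')(s'')\ge0$ and $|\psi(s')|\le|\psi(s'')|$. If $[s',s'']$ contains a margin of $Z_j$, then $|\psi(s')|\le2d_j(k)|\psi(s'')|$. The same holds with the direction of $s$ reversed.
\end{lemma}

\begin{proof}
The interval consists of finitely many wells and intervals in $\Sigma$. In the wells we use Lemma~\ref{L:well}(i). On an interval of length $L$ on which $k^2a\ge\varkappa^2>0$, the inequality $\psi\psi'\ge0$ is preserved and $|\psi|$ grows at least by the factor $\cosh\varkappa L$. On a margin, \eqref{propa} gives $\varkappa L\ge j^2k/(C_0K_j)$. Reversal is allowed because $V$ is even.
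\end{proof}

For $f\in C([s_0,0])$ we consider the problem
\begin{equation}\label{bvp}
-W''+k^2aW=f,\qquad W'(s_0)=0,\qquad W(0)=0 .
\end{equation}
If $k=K_{j,\nu}$ is a pump frequency, we modify it: the equation is imposed separately on the two \emph{pieces} $[s_0,\xi]$ and $[\xi,0]$, where $\xi=\xi_{j,\nu}$, together with $W(\xi)=0$. In this case $[W]=\partial_yW(\xi+)-\partial_yW(\xi-)$ denotes the jump of the derivative. For all other $k$ the only piece is $[s_0,0]$. We will use the following observation.

\medskip
\noindent$(*)$ \emph{A solution of the homogeneous equation which satisfies the boundary condition at the left (right) end of a piece has $\psi\psi'\ge0$ ($\psi\psi'\le0$) at all points of $\Sigma$ in that piece.}
\medskip

By Lemma~\ref{L:mon} it suffices to check this near the endpoint. At $s_0$ it is clear. Near $0$ a nontrivial solution behaves like $\psi'(0)s$, and $\Sigma$ accumulates at $0$. Next to $\xi$ it is a multiple of $\tilde p$, and $\pm(\tilde p\tilde p')(\pm\ell_j)>0$ by \eqref{pp}.

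\begin{lemma}\label{L:G}
Problem \eqref{bvp} has a unique solution $W=G_kf$. If $f=k^2cF$ on $I_i$ with $F\in C(I_i)$, and $f=0$ elsewhere, then
\begin{itemize}
\item[(i)] $|W|\le Ci^{-3}\|F\|_\infty$ on $\Sigma$, and $|W|\le Ci^{-3}d_i(k)\|F\|_\infty$ on $\Sigma\cap Z_j$ for $j\ne i$;
\item[(ii)] $W'(0)=-\int_{I_i}\psi_kf\,ds$, where $\psi_k$ does not depend on $f$ and $|\psi_k|\le2d_i(k)$ on $I_i$;
\item[(iii)] $\psi_k\ge1/(Ci^2)$ on $I_i$ if $k=m_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k$ is not a pump frequency, a nontrivial homogeneous solution with $\psi'(s_0)=0$ has $|\psi(0)|\ge|\psi(s_0)|>0$ by Lemma~\ref{L:mon}. If $k=K_{j,\nu}$, the strict inequalities $\pm(\tilde p\tilde p')(\pm\ell_j)>0$ are incompatible with $(*)$ applied from the other end of the piece. So the homogeneous problem has only the trivial solution, and $G_k$ is well defined.

(i) The function $W$ vanishes on a piece not containing $I_i$. By $(*)$ we have $WW'\ge0$ at the left end of $I_i$ and $WW'\le0$ at its right end. At a positive maximum of $W^2$ over $I_i$, even if it is an endpoint, we thus have $W'=0$ and $WW''\le0$. Hence $a|W|\le|cF|$ there, which is the first bound on $I_i$. By $(*)$ and Lemma~\ref{L:mon}, $|W|$ decreases along $\Sigma$ away from $I_i$. Every path to another cell crosses a margin of $Z_i$.

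(ii) On the piece containing $0$, let $\psi_k$ be the homogeneous solution with the left boundary condition and with $\psi_k(0)=1$. On the other piece, if there is one, put $\psi_k=0$. The formula is Green's identity. The bound follows from Lemma~\ref{L:mon} with $s''\to0$.

(iii) Let $s'=-1/i$. If $k=K_{j,\nu}$, then $j<k<i$, so in every case $[s',0]$ lies in one piece. By \eqref{low} the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $s'$ are comparable to $1$ and to $s-s'$ on $[s',0]$. By $(*)$ and $\psi_k(0)=1$, the function $\psi_k$ is a nonnegative combination of them. It remains to note that $s-s'\ge1/(4i^2)$ on $I_i$.
\end{proof}

The bound (i) is uniform in $k$. Thus no derivatives are lost, although the nonlinear term in \eqref{modes} has top order.

We now define the pumps. For $k=K_{j,\nu}$ let $Q_{j,\nu}$ solve \eqref{bvp} with $f=0$, but with the value at $\xi_{j,\nu}$ replaced by $q_{j,\nu}$, where
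\[
q_{j,1}=A_j,\qquad q_{j,2}=(-1)^jA_j .
\]

\begin{lemma}\label{L:Q}
Let $k=K_{j,\nu}$, $Q=Q_{j,\nu}$ and $q=q_{j,\nu}$. Then
\begin{itemize}
\item[(i)] $|Q|\le A_j$ on $\Sigma$, $|Q|\le2d_j(k)A_j$ on $\Sigma\cap Z_i$ for $i\ne j$, and $|Q'(0)|\le2k^2d_j(k)A_j$;
\item[(ii)] $Q/q\ge e^{-C\ell_j}$ on $I_j$;
\item[(iii)] $\mp[Q]/q\ge e^{-\ell_j}$ if $\sigma_{j,\nu}=\pm\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $\ell=\ell_j$ and regard $Q$ as a function of $y$. By $(*)$ and Lemma~\ref{L:mon}, $|Q|$ decreases along $\Sigma$ away from the well. We claim that
\begin{equation}\label{logd}
|Q_y|\le C|Q|\qquad\text{for }\ell\le|y|\le2\ell+3 .
\end{equation}
Let $y>0$, say. The interval $[y,y+1]$ lies in $\Sigma\cap Z_j$. After a change of sign, $Q$ is nonnegative and nonincreasing on it, with $0\le Q_{yy}\le CQ$. By convexity $|Q_y(y+1)|\le Q(y)$, and hence $|Q_y(y)|\le(1+C)Q(y)$.

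The Wronskian $\tilde p'Q-\tilde pQ_y$ equals $q$ on both halves of the well. Together with \eqref{pp}, \eqref{logd} and $\pm(QQ_y)(\pm\ell)\le0$ this gives
\begin{equation}\label{edge}
Q(\pm\ell)/q\asymp e^{-\ell/3}.
\end{equation}
The first two bounds in (i) now follow from Lemma~\ref{L:mon}, and (ii) follows from \eqref{logd} and \eqref{edge}. The Wronskian of $Q$ and $\psi_k$ shows that the $s$-derivative of $Q$ at $s=0$ equals $-q\,\psi_k'(\xi_{j,\nu}+)$. On the right half of the well $\psi_k$ is a multiple of $\tilde p$, and $|\psi_k|\le2d_j(k)$ at $y=\ell$. Thus $|\psi_k'(\xi_{j,\nu}+)|\le2j^4d_j(k)\le2k^2d_j(k)$, which completes (i).

For (iii) let $H=pQ_y-p'Q$, so that $[Q]=H(0+)-H(0-)$. By \eqref{defa},
\[
[Q]=H(2\ell)-H(-2\ell)-\frac{\sigma_{j,\nu}}9\int_{\ell+1}^{\ell+3}\beta(y-\ell-2)\,VpQ\,dy .
\]
By \eqref{logd} and \eqref{edge} we have $|H(\pm2\ell)|\le Cp(2\ell)|Q(\pm\ell)|\le C|q|e^{-\ell}$. The integral divided by $q$ is positive and comparable to $e^{-2\ell/3}$, so it dominates.
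\end{proof}

\section{Cancellation of the radiation}\label{S:nl}

We must solve the nonlinear equation in the layers $I_j$, remove the jumps at the well centres, and achieve $W_k'(0)=0$ for every $k$. The last two conditions will determine $\sigma$ and $\tau$. In the layer $I_j$ the Fourier coefficients concentrate near the multiples of $K_j$, and we use the weights
\[
\omega_j(l)=\Bigl(\frac{A_j}{A_{j+2|l|}}\Bigr)^3,\qquad \rho_j(k)=\min_{n\in\Z}e^{|n|}\omega_j(k-nK_j)\qquad(l,k\in\Z).
\]
For functions on $I_j\times\T$ let $\|v\|_j=\sum_{k\in\Z}\rho_j(k)\|v_k\|_{L^\infty(I_j)}$.

\begin{lemma}\label{L:w}
The weights have the following properties.
\begin{itemize}
\item[(i)] $\|uv\|_j\le\|u\|_j\|v\|_j$ and $1\le\rho_j\le\omega_j$. Moreover $\rho_j(k)=\omega_j(k)$ for $|k|\le K_j/2$.
\item[(ii)] $A_n^3\le A_j^{-1/200}A_{n+l}^3$ for $n\ge j\ge l\ge0$, and $\rho_j(K_{j,\nu})\le e^2A_j^{-1/200}$.
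\item[(iii)] $|k|^N\le C_N(jK_j)^N\rho_j(k)$ for all $N\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\log^8$ is increasing and concave on $[J,\infty)$. Hence $\omega_j$ is submultiplicative, and so is $\rho_j$. If $|k|\le K_j/2$, then $|k-nK_j|\ge|k|$ for all $n$. This proves (i). Concavity also gives $\log^8(n+l)-\log^8n\le8\log^7j$. This is the first part of (ii), and the second follows since $2m_j\le j$. For $|l|\ge j$ we have $\omega_j(l)\ge\exp(\log^8(|l|/j))$, so that $(1+|l|)^N\le C_Nj^N\omega_j(l)$ for all $l$. Now (iii) follows from $|nK_j+l|\le K_j(1+|n|)(1+|l|)$.
\end{proof}

Let $\cM$ be the set of all $(v,\sigma,\tau)$, where $\sigma,\tau$ satisfy \eqref{par} and $v=(v_j)_{j>J}$ consists of functions on $I_j\times\T$ with real coefficients $v_{j,k}=v_{j,-k}\in C(I_j)$, $v_{j,0}=0$, such that
\[
\|v_j\|_j\le A_j^{5/2}.
\]
For an element of $\cM$ we define on $I_j\times\T$
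\[
P_j=2Q_{j,1}\cos(K_{j,1}\phi)+2Q_{j,2}\cos(K_{j,2}\phi),\qquad F_j=(P_j+v_j)^3 .
\]
Lemmas~\ref{L:Q} and~\ref{L:w} give
\begin{equation}\label{alg}
\|P_j\|_j\le A_j^{0.99},\qquad \|F_j\|_j\le A_j^{2.9},\qquad \|F_j-P_j^3\|_j\le A_j^{4.4}.
\end{equation}
For $k\ge1$ let $f_k=k^2cF_{j,k}$ on each $I_j$ and $f_k=0$ elsewhere. This function is continuous on $[s_0,0]$. Put
\[
W_k=G_kf_k+Q_{j,\nu}\quad\text{if }k=K_{j,\nu}\text{ for some }(j,\nu),\qquad W_k=G_kf_k\quad\text{otherwise}.
\]
Let $\widetilde W_k$ be the solution of the Cauchy problem $-\widetilde W_k''+k^2a\widetilde W_k=f_k$, $\widetilde W_k(0)=\widetilde W_k'(0)=0$. Our aim is $W_k=\widetilde W_k$. On the cell $Z_j$ we define the remainders
\[
R_{j,k}=\begin{cases}\widetilde W_k,&1\le k<m_j,\\ W_k-Q_{j,\nu},&k=K_{j,\nu},\ \nu=1,2,\\ W_k,&\text{all other }k\ge m_j.\end{cases}
\]
The first line anticipates that the harmonics $k<m_j$ have been cancelled before the cell $Z_j$.

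The only frequency of $P_i^3$ in the range $1\le k<K_i$ is $K_{i,2}-2K_{i,1}=m_i$, and its coefficient is $3Q_{i,1}^2Q_{i,2}$. This is the term which performs the cancellation. To separate it from the rest we write
\[
F_{i,m_i}=3Q_{i,1}^2Q_{i,2}+F^\circ_{i,m_i},\qquad F_{i,k}=F^\circ_{i,k}\quad(k\ne m_i).
\]
The remaining emission of the cell $Z_i$ is measured by
\[
e_{i,k}=\|F^\circ_{i,k}\|_\infty\quad\text{if }k\le K_i/2,\qquad e_{i,k}=A_id_i(k)\quad\text{if }k>K_i/2 .
\]
By \eqref{alg} we always have $d_i(k)\|F_{i,k}^\circ\|_\infty\le e_{i,k}$.

\begin{lemma}\label{L:e}
With $\gamma_k=\exp(-\log^{7/2}(J+2k))$ we have $e_{i,k}\le k^{-2}\gamma_kA_i^{1/2}A_{i+2k}^3$ for all $i>J$ and $k\ge1$.
\end{lemma}

\begin{proof}
Let $k\le K_i/2$. By \eqref{alg} and Lemma~\ref{L:w}(i),
\[
e_{i,k}\le A_i^{4.4}/\omega_i(k)=A_i^{1.4}A_{i+2k}^3 .
\]
Since $\log(J+2k)\le2\log^2i$, we have $k^2/\gamma_k\le\exp(C\log^7i)\le A_i^{-1/2}$, and the claim follows.

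Now let $\mu=k/K_i>\frac12$. Then $i+2k\le4k\le8\mu e^{\log^2i}$, so that
\[
5\log^8(i+2k)\le C\mu\log^{16}i\le i^2\mu/C_0 .
\]
Hence $d_i(k)\le A_{i+2k}^5\le k^{-2}\gamma_kA_{i+2k}^3$.
\end{proof}

\begin{lemma}\label{L:R}
For every element of $\cM$ and every $j$,
\[
\sum_{k\ge1}\rho_j(k)\sup_{\Sigma\cap Z_j}|R_{j,k}|\le A_j^{2.8}.
\]
\end{lemma}

\begin{proof}
We use $\sum_iA_i^{1/2}\le1$ and $A_i\le2A_{i+1}$. Let $k\ge m_j$. Split $f_k$ into its restrictions to the layers $I_i$. This series converges uniformly, so $G_k$ can be applied term by term. Lemmas~\ref{L:G}(i), \ref{L:Q}(i) and~\ref{L:e} give, on $\Sigma\cap Z_j$,
\[
|R_{j,k}|\le C\|F_{j,k}\|_\infty+C\sum_{i\neq j}e_{i,k}+C\sum_{i:\,m_i=k}i^{-3}A_i^3\le C\|F_{j,k}\|_\infty+Ck^{-2}A_{J+2k}^3 .
\]
Since $J+2k\ge j$, Lemma~\ref{L:w}(ii) yields $A_{J+2k}^3\le A_j^{-1/200}A_{j+2k}^3$.

Let $k<m_j$. For $i\ge j$ we then have $k\ne m_i$ and $k\le K_i/2$. Integrating the Cauchy problem from $0$ and using \eqref{low}, we obtain on $Z_j$
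\[
|R_{j,k}|\le\int_{-1/j}^0|f_k|\,ds\le\sum_{i\ge j}e_{i,k}\le k^{-2}A_{j+2k}^3 .
\]
Since $\rho_j(k)A_{j+2k}^3\le A_j^3$, the sum in question is at most $C\|F_j\|_j+CA_j^{3-1/200}$, and \eqref{alg} finishes the proof.
\end{proof}

The next lemma says that each parameter controls the sign of one of the quantities which have to vanish, whatever the values of all other unknowns.

\begin{lemma}\label{L:sign}
For every element of $\cM$ the following holds.
\begin{itemize}
\item[(i)] If $k=K_{j,\nu}$ and $\sigma_{j,\nu}=\pm\frac12$, then $\mp[W_k]/q_{j,\nu}>0$.
\item[(ii)] If $\tau_{J+2k}=1$, then $\varsigma W_k'(0)<0$. If $\tau_{J+2k}=0$, then $\varsigma W_k'(0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $R_{j,k}=G_kf_k$ is a multiple of $\tilde p$ on each half of the well around $\xi_{j,\nu}$. By Lemma~\ref{L:R} we get $|[R_{j,k}]|\le2A_j^{2.8}/\tilde p(\ell_j)<A_je^{-\ell_j}$. Now apply Lemma~\ref{L:Q}(iii).

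(ii) Let $n=J+2k$. By Lemmas~\ref{L:G}(ii), \ref{L:Q}(i) and~\ref{L:e},
\begin{equation}\label{rad}
\Bigl|W_k'(0)+3k^2\sum_{i=n-1}^n\int_{I_i}\psi_k\,c\,Q_{i,1}^2Q_{i,2}\,ds\Bigr|\le Ck^2\sum_ie_{i,k}\le C\exp(-\log^{7/2}n)A_n^3 .
\end{equation}
In both cases $\tau_i=1$ for one $i\in\{n-1,n\}$, and $c=0$ in the other layer. By \eqref{defc}, Lemma~\ref{L:G}(iii) and Lemma~\ref{L:Q}(ii), the integral over $I_i$ has the sign $\varsigma(-1)^i$, and its modulus is at least
\[
C^{-1}\,i^{-2}\cdot i^{-3}b_i\cdot i^{-4}\cdot e^{-C\ell_i}A_i^3\ge\exp(-C\log^3n)A_n^3 .
\]
This exceeds the right-hand side of \eqref{rad}. Since $n$ is even, the signs are as claimed.
\end{proof}

\begin{lemma}\label{L:fix}
There is an element of $\cM$ such that $W_k=\widetilde W_k$ on $[s_0,0]$ and $v_{j,k}=R_{j,k}$ on $I_j$, for all $j>J$ and $k\ge1$.
\end{lemma}

\begin{proof}
We regard $\cM$ as a subset of the countable product of the spaces $C(I_j)$ and $\R$, with one factor for each $v_{j,k}$ with $k\ge1$, each $\sigma_{j,\nu}$ and each $\tau_{J+2k}$. It is a closed convex subset of this Fr\'echet space. Let $\Pi$ denote the nearest point projection onto the relevant interval in \eqref{par}, and define a map by
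\begin{gather*}
v_{j,k}^*=R_{j,k}|_{I_j},\qquad \sigma_{j,\nu}^*=\Pi\bigl(\sigma_{j,\nu}+[W_{K_{j,\nu}}]/q_{j,\nu}\bigr),\\
\tau_{J+2k}^*=\Pi\bigl(\tau_{J+2k}+\varsigma W_k'(0)\bigr).
\end{gather*}
By Lemma~\ref{L:R} it maps $\cM$ into itself.

To prove continuity, take a convergent sequence in $\cM$. Since $b_j\to0$, the coefficients $a,c$ converge uniformly on $[s_0,0]$. The problems \eqref{bvp} are uniquely solvable for all parameters, so their solutions depend continuously, in $C^1$ on each piece, on $a$, $f$ and the boundary data. In particular each $Q_{j,\nu}$ converges. Since $\rho_j(k)\to\infty$ as $|k|\to\infty$, each $v_j$ converges in the unweighted norm $\sum_k\|v_{j,k}\|_\infty$, and hence each $F_{j,k}$ converges uniformly. By \eqref{alg} each $f_k$ converges uniformly on $[s_0,0]$. Thus all components of the image converge.

For fixed $j,k$ the functions $v_{j,k}^*$ are uniformly bounded, and by their differential equation so are their second derivatives. By the theorems of Arzel\`a--Ascoli and Tychonoff, the image of $\cM$ is relatively compact. The Schauder--Tychonoff theorem therefore gives a fixed point.

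By Lemma~\ref{L:sign}, no parameter of the fixed point lies at an endpoint of its interval. Consequently all jumps $[W_{K_{j,\nu}}]$ and all derivatives $W_k'(0)$ vanish. So $W_k$ is a $C^2$ solution on all of $[s_0,0]$ with zero Cauchy data at $0$, that is, $W_k=\widetilde W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Take the element from Lemma~\ref{L:fix}. By Lemmas~\ref{L:Q}(i), \ref{L:w}(ii) and~\ref{L:R} we have $\rho_j(k)|W_k|\le A_j^{0.9}$ on $\Sigma\cap Z_j$ for all $k\ge1$. Lemma~\ref{L:well}(ii) carries this bound into the wells. With Lemma~\ref{L:w}(iii) we obtain, for every $N$,
\[
\sup_{Z_j}|W_k|\le C_N\,e^{C\ell_j}(jK_j)^{N+4}A_j^{0.9}\,k^{-N}\le C_N'A_j^{1/2}k^{-N}.
\]
Hence $w=\sum_{k\ge1}2W_k\cos k\phi$ and all its $\phi$-derivatives are continuous on $[s_0,0]\times\T$, and are $O(A_j^{1/2})$ on $Z_j\times\T$. On $I_j\times\T$ we have $w=P_j+v_j$. Thus $f_k=k^2c\,(w^3)_k$, and \eqref{modes} holds. Since the Cauchy data vanish at $0$, this means that
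\[
w(s,\phi)=-\int_s^0(s'-s)\,\partial_\phi^2\bigl(aw-cw^3\bigr)(s',\phi)\,ds' .
\]
Induction on the number of $s$-derivatives, using \eqref{propa}, shows that $w$ is a smooth solution of \eqref{red}. It also shows that each derivative of $w$ is $O(A_j^{1/2})$ on $Z_j\times\T$, with constants independent of $J$ and $j$. In particular $w$ vanishes to infinite order at $s=0$.

We extend $a,c,w$ by zero to $s>0$ and then by even reflection at $s_0$. The extensions are smooth, because near $s_0$ the function $a$ is constant, $c=0$, and $\partial_sw(s_0,\cdot)=0$. They solve \eqref{red} on $\R\times\T$ and are supported in $2s_0\le s\le0$. Moreover $w\ne0$, since $W_{K_j}(\xi_{j,1})=A_j$. As $J\to\infty$, the number $s_0$ and all $C^N$-norms of $a,c,w$ tend to zero.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{L:well}]
\emph{Step 1: a spectral gap.} We show that for $k\neq K$ and $\lambda\ge\frac1{20}$
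\begin{equation}\label{gap}
\|f\|_{L^2}\le400K^2\,\|-f''+\lambda^2Vf\|_{L^2}\qquad\text{for all }f\in H^2(\R).
\end{equation}
For $\mu>0$ the spectrum of $-\partial_y^2-\mu(\mu+1)\sech^2y$ consists of $[0,\infty)$ and the eigenvalues $-(\mu-n)^2$ with integers $0\le n<\mu$, see \cite[\S23]{LL}. Take $\mu(\mu+1)=4\lambda^2$, so that $\mu<2\lambda$. The spectrum of $-\partial_y^2+\lambda^2V$ then consists of $[\lambda^2,\infty)$ and the numbers $\lambda^2-(\mu-n)^2$. We compute
\begin{align*}
(\lambda+n-\mu)(\lambda+n+\mu+1)&=(\lambda+n)(\lambda+n+1)-4\lambda^2\\
&=-\frac{k^2-(2n+1)Kk-3n(n+1)K^2}{3K^2}.
\end{align*}
As a polynomial in $k$, the numerator has the discriminant $K^2(4(2n+1)^2-3)$. The only squares which differ by $3$ are $1$ and $4$, so the discriminant is a square only for $n=0$. In that case the roots are $0$ and $K$. Hence the numerator is a nonzero integer, and
\[
|\lambda^2-(\mu-n)^2|\ge\lambda\,|\lambda+n-\mu|\ge\frac{\lambda}{3K^2(5\lambda+1)}\ge\frac1{75K^2}.
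\]
Since also $\lambda^2\ge\frac1{400}$, the spectral theorem gives \eqref{gap}.

\smallskip
\emph{Step 2: if $k\ne K$ and $u\neq0$ is an even or odd solution, then $(uu')(\ell)>0$.} We may assume $\ell\ge26$. First let $\lambda\le\frac1{20}$. For $y\in[0,2]$ and $y'\in[2,26]$ we have $u(y)^2\le2u(y')^2+52\int_0^\ell u'^2$. Averaging gives $3\int_0^2u^2\le\frac12\int_2^{26}u^2+312\int_0^\ell u'^2$, and therefore
\[
(uu')(\ell)=\int_0^\ell\bigl(u'^2+\lambda^2Vu^2\bigr)\,dy\ge\Bigl(1-\frac{312}{400}\Bigr)\int_0^\ell u'^2\,dy>0 .
\]
Now let $\lambda\ge\frac1{20}$ and suppose, after a change of sign, that $u(\ell)\ge0\ge u'(\ell)$. Since $V\ge\frac12$ on $[2,\ell]$, the function $u$ is positive, convex and decreasing on $[2,\ell)$, and
\[
u(3)\ge u(\ell-2)\cosh\bigl(\lambda(\ell-5)/\sqrt2\bigr).
\]
By convexity $|u|,|u'|\le u(\ell-2)$ on $[\ell-1,\ell]$. Apply \eqref{gap} to $\zeta u$, where the even cut-off function $\zeta$ equals $1$ for $|y|\le\ell-1$ and $0$ for $|y|\ge\ell$. This yields
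\[
u(3)\le\|\zeta u\|_{L^2}\le CK^2e^{-\ell/30}u(3),
\]
which is impossible if $\ell/\log(2K)$ is large.

\smallskip
\emph{Step 3: proof of (i).} Let $u_0,u_1$ be the even and odd solutions with $u_0(0)=u_1'(0)=1$. With all matrix entries evaluated at $\ell$, every solution satisfies
\[
\begin{pmatrix}u(\ell)\\u'(\ell)\end{pmatrix}=\begin{pmatrix}u_0u_1'+u_0'u_1&2u_0u_1\\2u_0'u_1'&u_0u_1'+u_0'u_1\end{pmatrix}\begin{pmatrix}u(-\ell)\\u'(-\ell)\end{pmatrix}.
\]
By Step 2 the products $u_0u_1$, $u_0u_1'$, $u_0'u_1$, $u_0'u_1'$ have the same sign. Hence so do all four entries, and $|u_0u_1'+u_0'u_1|\ge|u_0u_1'-u_0'u_1|=1$. This proves (i).

\smallskip
\emph{Step 4: proof of (ii).} Let $S$ be the maximum of $|u|$ over $\ell\le|y|\le\ell+1$. By the equation, $|u'|\le C(1+\lambda^2)S$ on this set. For $\lambda\le1$ the claim follows from Gronwall's inequality. For $\lambda>1$ we have $k\ne K$, and we apply \eqref{gap} to $\zeta u$, where now $\zeta=1$ for $|y|\le\ell$ and $\zeta=0$ for $|y|\ge\ell+1$. We obtain $\|\zeta u\|_{L^2}\le CK^2\lambda^2S$, and then $\|(\zeta u)''\|_{L^2}\le CK^2\lambda^4S$. Since $K^2\lambda^4\le k^4$, Sobolev's embedding gives (ii).
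\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} S.~Alinhac and M.~S.~Baouendi. A non uniqueness result for operators of principal type. \emph{Math. Z.} 220 (1995).
\bibitem{Ar} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{ABDF} A.~Azzollini, V.~Benci, T.~D'Aprile and D.~Fortunato. Existence of static solutions of the semilinear Maxwell equations. \emph{Ric. Mat.} 55 (2006).
\bibitem{BDPR} T.~Bartsch, T.~Dohnal, M.~Plum and W.~Reichel. Ground states of a nonlinear curl-curl problem in cylindrically symmetric media. \emph{NoDEA} 23 (2016), Art.~52.
\bibitem{BCLS} C.~Blank, M.~Chirilus-Bruckner, V.~Lescarret and G.~Schneider. Breather solutions in periodic media. \emph{Comm. Math. Phys.} 302 (2011).
\bibitem{CP} M.~P.~Coiculescu and S.~Palasek. Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data. arXiv preprint, 2025.
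\bibitem{CJS} F.~Colombini, E.~Jannelli and S.~Spagnolo. Non-uniqueness in hyperbolic Cauchy problems. \emph{Ann. of Math.} 126 (1987).
\bibitem{DS} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).
\bibitem{Hsu} C.~W.~Hsu, B.~Zhen, A.~D.~Stone, J.~D.~Joannopoulos and M.~Solja\v{c}i\'c. Bound states in the continuum. \emph{Nat. Rev. Mater.} 1 (2016), 16048.
\bibitem{KR} S.~Kohler and W.~Reichel. Breather solutions for a quasilinear $(1+1)$-dimensional wave equation. arXiv:2104.12824.
\bibitem{KW} J.~K\"ubler and T.~Weth. Rotating waves in nonlinear media and critical degenerate Sobolev inequalities. arXiv:2203.07991.
\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz. \emph{Quantum Mechanics: Non-Relativistic Theory}, 3rd ed. Pergamon, 1977.
\bibitem{Le} U.~Leonhardt. Optical conformal mapping. \emph{Science} 312 (2006).
\bibitem{MaS} R.~Mandel and D.~Scheider. Variational methods for breather solutions of nonlinear wave equations. \emph{Nonlinearity} 34 (2021).
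\bibitem{MS} J.~Mederski and J.~Schino. Nonlinear curl-curl problems in $\R^3$. \emph{Minimax Theory Appl.} 7 (2022).
\bibitem{Me} G.~M\'etivier. Counterexamples to Holmgren's uniqueness for analytic non linear Cauchy problems. \emph{Invent. Math.} 112 (1993).
\bibitem{O} S.~Ohrem. Breather solutions to nonlinear Maxwell equations with retarded material laws. arXiv:2508.20938.
\bibitem{OR1} S.~Ohrem and W.~Reichel. Existence of traveling breather solutions to cubic nonlinear Maxwell equations in waveguide geometries. arXiv:2407.18729.
\bibitem{OR2} S.~Ohrem and W.~Reichel. Travelling breather solutions in waveguides for cubic nonlinear Maxwell equations with retarded material laws. arXiv:2503.11539.
\bibitem{PR} M.~Plum and W.~Reichel. A breather construction for a semilinear curl-curl wave equation with radially symmetric coefficients. arXiv:1610.09203.
\bibitem{Re} F.~Rellich. \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten. \emph{Jahresber. Deutsch. Math.-Verein.} 53 (1943).
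\bibitem{Si} I.~M.~Sigal. Non-linear wave and Schr\"odinger equations. I. Instability of periodic and quasiperiodic solutions. \emph{Comm. Math. Phys.} 153 (1993).
\bibitem{SW} A.~Soffer and M.~I.~Weinstein. Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations. \emph{Invent. Math.} 136 (1999).
\end{thebibliography}

\end{document}
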